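\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathbf m}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Strong regularity]{Strong regularity of bigraded modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoffman and Wang that
characterizes strongly regular bigraded modules by their free
resolutions. We split a polynomial subring off one syzygy module
and apply the long exact sequence in local cohomology.
A direct proof of their theorem on weak regularity is included.
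\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Regularity began as a vanishing condition on the cohomology of sheaves,
in Mumford's lectures \cite{DM}. Ooishi \cite{O} and Eisenbud and
Goto \cite{EG} developed its counterpart for a finitely generated graded
module $M$ over a standard graded polynomial ring $K[x]$, where
$p$-regularity means that
\[
H^i_{(x)}(M)_k=0\quad\text{whenever } i+k>p .
\]
The condition can be read from the syzygies:

\begin{thm}[\cite{EG}]
\label{T:EG}
The module $M$ is $p$-regular exactly when, for each $d$, the $d$-th term
of its minimal free resolution is generated in degrees at most $p+d$.
\end{thm}

Hoffman and Wang \cite{HW} sought an analog over the bigraded ring
$R=K[x,y]$. They defined \emph{weak} regularity, using the ideal
$(x_iy_j)$, and \emph{strong} regularity, using the three ideals $(x)$,
$(y)$ and $(x,y)$. Their main theorem \cite[Theorem 4.10]{HW} says that
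strong regularity is equivalent to explicit bounds on the bidegrees in the
minimal resolution. We reprove it, in full, as Theorem \ref{T:main}.

The difficult direction leads from cohomology to syzygies. In \cite{HW} it
rests on Ooishi's theorem that regularity bounds the degrees of generators,
which is proved by enlarging the residue field and cutting with general
linear forms. Later approaches pass through Koszul homology; see Bruns,
Conca and Varbaro \cite{BCV} for an account over a noetherian base ring. The
shortest that we know is that of Botbol and Chardin
\cite[Corollaries 3.8 and 3.13]{BC}, also used by Chardin and Holanda
\cite{CH}. It identifies Betti numbers with Koszul homology and compares
the two spectral sequences of a \v{C}ech--Koszul double complex.

Our proof uses three standard facts: the minimal resolution is finite,
local cohomology has a long exact sequence, and the local cohomology of a
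polynomial ring is a module of inverse polynomials. It needs no Koszul
homology, double complex, duality or general linear form, and it does not
assume Theorem \ref{T:EG}. The idea is as follows. Let $z$ be one of the
lists of variables $x$, $y$, $(x,y)$, and count degrees in $z$ only.
If the top degree $t$ of the generators fails to increase at some step of the
minimal resolution, then the syzygy module at that step has $K[z](-t)$ as a
direct summand over $K[z]$. Local cohomology detects this summand.

The closest earlier argument is due to R\"omer \cite{Ro}. He compares the two
kinds of regularity over positively graded algebras by induction on
projective dimension, and in the critical case he isolates a free summand of
top degree. For the ideal $(x,y)$, our Lemma \ref{L:split} is in essence
that step. For $(x)$ and $(y)$, some variables have degree zero, and a free
$R$-summand need not exist. What we add is that setting those variables
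equal to zero produces a summand over the subring $K[z]$, and that this
suffices. All three ideals are then handled by one argument. The device of
looking at the last step where the resolution attains its regularity comes
from the proof by duality in \cite[Proposition 20.16]{E}.

Section \ref{S:partial} contains the argument, and section \ref{S:strong}
restates its conclusion as the theorem of Hoffman and Wang. Section
\ref{S:weak}, which is independent of these, treats their main result on weak
regularity. Results of \cite{HW} and \cite{BC} are numbered as in the arXiv
versions.

\section{Regularity for a set of variables}
\label{S:partial}

Let $K$ be any field and let $R=K[x_0,\dots,x_m,y_0,\dots,y_n]$, where
$m,n\ge0$, $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. Free $R$-modules are
taken with a finite bihomogeneous basis, and maps between bigraded modules
preserve bidegree. By Hilbert's syzygy theorem, every finitely generated
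bigraded $R$-module has a finite free resolution that is \emph{minimal},
that is, whose matrices have entries in $(x,y)$; see
\cite[Proposition 8.18]{MS} and the discussion preceding it.

Let $z=(z_1,\dots,z_c)$ be one of the lists $x$, $y$, $(x,y)$, and let $w$
be the list of remaining variables, possibly empty. An element of bidegree
$(a,b)$ has \emph{$z$-degree} $a$, $b$, $a+b$, respectively. Thus the
variables $z$ have $z$-degree $1$ and the variables $w$ have $z$-degree $0$.
In this section all degrees are $z$-degrees.

The modules $H^i_{(z)}(M)$ are the cohomology of the \v{C}ech complex
\[
0\to M\to\bigoplus_j M_{z_j}\to\cdots\to M_{z_1\cdots z_c}\to0 ,
\]
so they depend only on the structure of $M$ as a graded $K[z]$-module.

\begin{Def}
For a graded $K[z]$-module $M$, put
\[
\reg_z M=\sup\{\,i+k : H^i_{(z)}(M)_k\ne0\,\}.
\]
For a free $R$-module $F$, let $t(F)$ be the largest degree of a basis
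element. We set $\reg_z0=t(0)=-\infty$.
\end{Def}

\begin{rem}
\label{R:basic}
The following facts are standard.
\begin{itemize}
\item[1.] The regularity of a direct sum is the supremum of the
regularities of the summands, since the \v{C}ech complex commutes with
direct sums.
\item[2.] $\reg_zK[z](-t)=t$. Indeed, the \v{C}ech complex of $K[z]$ is the
tensor product over $K$ of the complexes $K[z_j]\to K[z_j^{\pm1}]$. Its only
cohomology is therefore
$H^c=(z_1\cdots z_c)^{-1}K[z_1^{-1},\dots,z_c^{-1}]$, with top degree $-c$.
\item[3.] $\reg_zF=t(F)$ for a free $R$-module $F$. This follows from 1 and
2, since $F$ is free over $K[z]$ on the elements $w^\beta e$, with $e$ in
the basis of $F$.
\item[4.] If $0\to N\to F\to M\to0$ is exact, the long exact sequence gives
\begin{align}
\reg_zM&\le\max\{\reg_zF,\ \reg_zN-1\},\label{E:down}\\
\reg_zN&\le\max\{\reg_zF,\ \reg_zM+1\}.\label{E:up}
\end{align}
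\end{itemize}
\end{rem}

\begin{lem}
\label{L:split}
Let $F'\xrightarrow{\phi}F\to M\to0$ be exact, with $F'$ and $F\ne0$ free
and $\phi(F')\subset(x,y)F$. Put $t=t(F)$. If $t(F')\le t$, then $K[z](-t)$
is a direct summand of the graded $K[z]$-module $M$. In particular,
$\reg_zM\ge t$.
\end{lem}

\begin{proof}
Choose a basis element $e$ of $F$ of degree $t$. Taking the coefficient of
$e$ and setting $w=0$ defines an $R$-linear map
\[
\pi:F\longrightarrow (R/(w))(-t)=K[z](-t).
\]
Let $e'$ be a basis element of $F'$. The coefficient of $e$ in $\phi(e')$
is homogeneous of degree $\deg e'-t\le0$, so it lies in $K[w]$. It has no
constant term, because $\phi(F')\subset(x,y)F$. Hence $\pi\phi(e')=0$, and
$\pi$ factors through $M$. If $\bar e$ is the image of $e$ in $M$, then
$g\mapsto g\bar e$ is a graded $K[z]$-linear section of the induced map
$M\to K[z](-t)$. The inequality follows from parts 1 and 2 of Remark
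\ref{R:basic}.
\end{proof}

\begin{pro}
\label{P:formula}
Let $0\to F_s\to\cdots\to F_0\to M\to0$ be a free bigraded resolution, and
put $r=\max_d\,(t(F_d)-d)$. Then $\reg_zM\le r$, with equality if the
resolution is minimal.
\end{pro}

\begin{proof}
We may assume $M\neq0$. Break the resolution into exact sequences
\[
0\to M_{d+1}\to F_d\to M_d\to0,\qquad M_0=M,\quad M_{s+1}=0 ,
\]
in which $\reg_zF_d=t(F_d)\le r+d$. By \eqref{E:down} and descending
induction, $\reg_zM_d\le r+d$ for all $d$. In particular $\reg_zM\le r$.

Suppose that the resolution is minimal and that $\reg_zM<r$. By
\eqref{E:up} and ascending induction, $\reg_zM_d<r+d$ for all $d$. Now take
the largest $d$ with $t(F_d)=r+d$. Then $t(F_{d+1})\le r+d=t(F_d)$, where
$F_{s+1}=0$. Lemma \ref{L:split}, applied to $F_{d+1}\to F_d\to M_d\to0$,
gives $\reg_zM_d\ge r+d$. This is a contradiction.
\end{proof}

\section{Strong regularity and free resolutions}
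\label{S:strong}

We keep the ring $R$ of section \ref{S:partial} and recall two definitions
from \cite{HW}. Write $\Z_+$ and $\Z_-$ for the nonnegative and the
nonpositive integers.

\begin{Def}
\label{D:strong}
A bigraded $R$-module $M$ is \emph{strongly $(p,p')$-regular} if, for all
$i\ge0$ and all $(k,k')\in\Z^2$,
\begin{alignat*}{2}
H^i_{(x)}(M)_{k,k'}&=0&\quad&\text{when } i+k>p,\\
H^i_{(y)}(M)_{k,k'}&=0&&\text{when } i+k'>p',\\
H^i_{(x,y)}(M)_{k,k'}&=0&&\text{when } i+k+k'>p+p'.
\end{alignat*}
For $d\ge0$, put
$DReg_d(p,p')=\{(p+u,\,p'+d-u):0\le u\le d\}+\Z_-^2$.
\end{Def}

\begin{rem}
\label{R:region}
A point $(a,b)\in\Z^2$ lies in $DReg_d(p,p')$ if and only if
\[
a\le p+d,\qquad b\le p'+d,\qquad a+b\le p+p'+d .
\]
These inequalities are clearly necessary. If they hold, take
$u=\max\{a-p,0\}$.
\end{rem}

\begin{thm}[Hoffman--Wang]
\label{T:main}
For a finitely generated bigraded $R$-module $M$, these conditions are
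equivalent.
\begin{itemize}
\item[I.] $M$ is strongly $(p,p')$-regular.
\item[II.] In the minimal free bigraded resolution
\[
0\to F_s\to\cdots\to F_0\to M\to0,
\]
the basis elements of each $F_d$ have bidegrees in $DReg_d(p,p')$.
\item[III.] Some finite free bigraded resolution of $M$ satisfies the
bounds in \textup{II}.
\end{itemize}
\end{thm}

\begin{proof}
For each of the three choices of $z$, let $p_z$ be the $z$-degree of
$(p,p')$. Condition I says that $\reg_zM\le p_z$ for all three. By Remark
\ref{R:region}, a resolution satisfies the bounds in II exactly when
$\max_d\,(t(F_d)-d)\le p_z$ for all three, with $t$ measured in $z$-degree.
So the equality in Proposition \ref{P:formula} gives I $\Rightarrow$ II, and
the inequality gives III $\Rightarrow$ I. The implication
II $\Rightarrow$ III is immediate.
\end{proof}

\begin{rem}
Section \ref{S:partial} applies without change to a standard $\Z^l$-graded
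polynomial ring over $K$, with $z$ any nonempty union of the $l$ blocks of
variables. For $l=1$ it proves Theorem \ref{T:EG}.
\end{rem}

\section{Weak regularity and multiplication maps}
\label{S:weak}

We now prove \cite[Theorem 3.4]{HW}, without assuming that the module is
finitely generated. The method of this section is not new. Lemma
\ref{L:koszul} is a case of \cite[Lemma 3.9]{BC}, and we prove it with the
familiar chase through a complex with torsion homology, as in \cite{GLP},
in place of spectral sequences.

Let $A$ be a noetherian ring. Let $R$ now be any bigraded $A$-algebra with
$R_{0,0}=A$ that is generated by elements $x_0,\dots,x_m$ of bidegree
$(1,0)$ and $y_0,\dots,y_n$ of bidegree $(0,1)$. Put
$\m=\bigoplus_{a,b>0}R_{a,b}$, and let $M$ be a bigraded $R$-module.

\begin{Def}
Put $St_0=\{(0,0)\}$, and for $i\ge1$ put
\[
St_i=\{(a,b)\in\Z^2:a<0,\ b<0,\ a+b=-i-1\}.
\]
Let $St_i(p,p')=(p,p')+St_i$ and $Reg_i(p,p')=St_i(p,p')+\Z_+^2$.
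\end{Def}

\begin{rem}
\label{R:stair}
If $(k,k')\in Reg_i(p,p')$, then $(k-j,k')$ and $(k,k'-j)$ lie in
$Reg_{i+j}(p,p')$ for all $j\ge0$. It suffices to check $j=1$. For $i\ge1$,
lowering a coordinate by one carries $St_i$ into $St_{i+1}$. For $i=0$, use
$St_1=\{(-1,-1)\}$.
\end{rem}

\begin{lem}
\label{L:koszul}
Fix $i\ge1$ and $(k,k')$, and suppose that $H^{i+j}_\m(M)_{k-j,k'}=0$ for
all $j\ge0$. Then $H^i_\m(M)_{k+1,k'}=0$. If moreover $i=1$ and
$H^0_\m(M)_{k+1,k'}=0$, then $M_{k+1,k'}=R_{1,0}M_{k,k'}$. The same holds
with the two coordinates exchanged.
\end{lem}

\begin{proof}
Let $C_\bullet$ be the Koszul complex of $x_0,\dots,x_m$ on $M$, so that
$C_j$ is a direct sum of copies of $M(-j,0)$. Let $B_j\subset Z_j\subset C_j$
be the boundaries and cycles; thus $Z_0=M$ and $B_0=(x)M$. Each $Z_j/B_j$ is
killed by $(x)\supset\m$, so $H^l_\m(B_j)\to H^l_\m(Z_j)$ is onto for
$l\ge1$. Consider the exact sequences
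\[
H^{i+j}_\m(C_{j+1})\to H^{i+j}_\m(B_j)\to H^{i+j+1}_\m(Z_{j+1})
\]
in bidegree $(k+1,k')$. The left term vanishes by hypothesis, and the right
term is a quotient of $H^{i+j+1}_\m(B_{j+1})$. Since $B_j=0$ for $j>m$,
descending induction on $j$ gives $H^i_\m(B_0)_{k+1,k'}=0$. Its quotient
$H^i_\m(M)_{k+1,k'}$ then vanishes too. The second assertion follows from
the exact sequence
\[
H^0_\m(M)\to M/(x)M\to H^1_\m(B_0).\qedhere
\]
\end{proof}

\begin{thm}[Hoffman--Wang]
\label{T:weak}
Suppose that $H^i_\m(M)$ vanishes in the bidegrees $St_{i-1}(p,p')$ for all
$i\ge1$. Then:
\begin{itemize}
\item[1.] $H^i_\m(M)$ vanishes on $Reg_{i-1}(p,p')$ for all $i\ge1$.
\item[2.] Let $k\ge p$, $k'\ge p'$ and $d,d'\ge0$.
\begin{itemize}
\item[a.] If $H^0_\m(M)$ vanishes on $(p+1,p')+\Z_+^2$, then
$R_{d,0}M_{k,k'}=M_{k+d,k'}$.
\item[b.] If $H^0_\m(M)$ vanishes on $(p,p'+1)+\Z_+^2$, then
$R_{0,d'}M_{k,k'}=M_{k,k'+d'}$.
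\end{itemize}
\item[3.] If $H^0_\m(M)$ vanishes on both regions, then
$R_{d,d'}M_{k,k'}=M_{k+d,k'+d'}$ for the same $k,k',d,d'$.
\end{itemize}
\end{thm}

The hypothesis is part of the definition of weak $(p,p')$-regularity in
\cite{HW}, so all three parts apply to weakly $(p,p')$-regular modules.

\begin{proof}
(1.) Let $i\ge1$ and $(k,k')\in Reg_{i-1}(p,p')$. We use induction on
$i+k+k'$, which is at least $p+p'$. If $(k,k')\in St_{i-1}(p,p')$, the
vanishing is assumed. Otherwise $(k-1,k')$ or $(k,k'-1)$ lies in
$Reg_{i-1}(p,p')$; by symmetry, say the first. By Remark \ref{R:stair} and
the induction hypothesis, $H^{i+j}_\m(M)_{k-1-j,k'}=0$ for all $j\ge0$.
Lemma \ref{L:koszul} now gives $H^i_\m(M)_{k,k'}=0$.

(2.) We have $(k,k')\in Reg_0(p,p')$. By Remark \ref{R:stair} and part 1,
$H^{1+j}_\m(M)_{k-j,k'}=0$ for all $j\ge0$. In case a, Lemma \ref{L:koszul}
gives $M_{k+1,k'}=R_{1,0}M_{k,k'}$, and we iterate. Case b is symmetric.

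(3.) Apply 2a and then 2b.
\end{proof}

\end{document}
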